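# A short proof of the Matsui–Watanabe theorem on locally subexponential compound Poisson laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsui and Watanabe proved that a compound Poisson law is Δ-subexponential if and only if its jump law is, provided the laws live on the half-line or satisfy an "almost decreasing" condition. We give a short proof from the definitions. It treats both cases at once and shows that neither restriction is needed. One direction counts small summands. The other uses a product rule for tail ratios and the convolution inverse of a compound Poisson law. The same tools give their four theorems on general infinitely divisible laws.

## 1. Statement and previous work

Fix $c>0$ and let $\Delta=(0,c]$. Limits are taken as $x\to+\infty$. Products and powers of measures denote convolutions, and $a^0=\delta_0$. For a finite signed measure $a$ on $\mathbb R$ and a bounded Borel function $f$, write
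$$a_\Delta(x)=a((x,x+c]),\qquad (f*a)(x)=\int f(x-y)\,a(dy).$$
Then $(ab)_\Delta=a_\Delta*b$ and $(f*a)*b=f*(ab)$. By dominated convergence,
$$f\to\ell\quad\Longrightarrow\quad f*a\to\ell\,a(\mathbb R).\tag{1}$$

A distribution $F$ on $\mathbb R$ belongs to

- $\mathcal L_\Delta$ if $F_\Delta$ is eventually positive and $F_\Delta(x+y)\sim F_\Delta(x)$ for every real $y$;
- $\mathcal S_\Delta$ if $F\in\mathcal L_\Delta$ and $(F^2)_\Delta\sim2F_\Delta$;
- $\mathcal D_\Delta$ if there is $K$ such that $F_\Delta(x+y)\le KF_\Delta(x)$ for all large $x$ and all $y>0$.

Given $\lambda>0$ and a distribution $G$ on $\mathbb R$, the compound Poisson law is
$$\mu=\sum_{n\ge0}p_nG^n,\qquad p_n=e^{-\lambda}\lambda^n/n!.$$

**Theorem 1.** *For every $\lambda>0$ and every distribution $G$ on $\mathbb R$, the following are equivalent:*

(i) $\mu\in\mathcal S_\Delta$;

(ii) $G\in\mathcal S_\Delta$;

(iii) $G\in\mathcal L_\Delta$ *and* $\mu_\Delta\sim\lambda G_\Delta$.

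### Previous results

The best previous result is the main theorem of Matsui and Watanabe [7, Theorem 4.1]. It gives this equivalence when $G$ lives on $[0,\infty)$. For $G$ on $\mathbb R$, it gives the equivalence with $\mu\in\mathcal D_\Delta$ added to (i) and $G\in\mathcal D_\Delta$ added to (ii) and (iii). Both statements follow from Theorem 1, since $\mu_\Delta\sim\lambda G_\Delta$ transfers $\mathcal D_\Delta$ between $\mu$ and $G$.

The analogue for ordinary tails on the half-line is due to Embrechts, Goldie and Veraverbeke [3], and the case of the nonnegative integers to Embrechts and Hawkes [4]. Asmussen, Foss and Korshunov [1] introduced $\mathcal S_\Delta$. Versions of Theorem 1 under further hypotheses appear in [1, 10], and [11] treats the half-line when the conditions hold for all $c$.

The only proof of the Matsui–Watanabe theorem that I know is the original one. It first develops a theory of $\mathcal S_\Delta\cap\mathcal D_\Delta$: a criterion using insensitivity functions, closure under asymptotic equivalence, convolution asymptotics, Kesten's bound, and two factorization theorems [7, Lemma 3.1 and Propositions 3.7–3.12]. These rest in part on the one-sided theory in [5]. The proof then cuts the Lévy measure so that its upper part has mass below $\log2$, removes the lower part in small pieces, and inverts a logarithmic series. Shimura and Watanabe [9] use the same scheme for densities.

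### What is new

Section 2 proves Theorem 1 using only the basic convergence theorems of integration. It needs no closure theorem, factorization theorem, cutting of the Lévy measure, or transform. A crude factorial bound replaces Kesten's bound. There is no separate one-sided case.

The statement is also strictly stronger. Jiang, Wang and Cui [6] constructed a law in $\mathcal S_\Delta\setminus\mathcal D_\Delta$. A translate of it that charges $(-\infty,0)$ is covered by Theorem 1 but by neither part of [7, Theorem 4.1].

The Fatou arguments for (3) and for (iii)⇒(ii) below are standard [1, 3, 7]. A product rule for tail ratios that converge is the basis of the Banach algebra method of Chover, Ney and Wainger [2]. The point of Lemma 2 is that a product rule holds before the ratios are known to converge.

Section 3 derives the other main results of [7]. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

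### Counting small summands

Let $F\in\mathcal L_\Delta$ and $w=F_\Delta$. For all large $x$ and all $|u|\le c$,
$$w(x+u)\le w(x-c)+w(x)+w(x+c)\le4w(x).\tag{2}$$
In particular, $1/w$ is bounded on every compact interval far enough to the right.

Let $X_1,X_2,\dots$ be independent with law $F$, and put
$$B_n=\{x<X_1+\dots+X_n\le x+c\},\qquad N_n=\#\{i\le n:X_i\le x/2\}.$$
Fix values of $X_1,\dots,X_{n-1}$, with sum $s$. For all large $x$, the conditional probability of $B_n\cap\{X_1,\dots,X_{n-1}\le x/2<X_n\}$ equals $w(x-s)\sim w(x)$. Fatou's lemma and symmetry give
$$\liminf\frac{(F^n)_\Delta(x)}{w(x)}\ \ge\ \liminf\frac{\mathbb P(B_n,\,N_n=n-1)}{w(x)}\ \ge\ n.\tag{3}$$
Symmetry also gives
$$\mathbb E[N_n;B_n]=n\int_{y\le x/2}(F^{n-1})_\Delta(x-y)\,F(dy).\tag{4}$$

Now suppose $F\in\mathcal S_\Delta$, and put $k_x(y)=\mathbf 1_{\{y\le x/2\}}\,w(x-y)/w(x)$. Since $N_2\le1$ on $B_2$, (4) gives
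$$2w(x)\int k_x\,dF=\mathbb P(B_2,\,N_2=1)\le\mathbb P(B_2)\sim2w(x).$$
Comparing with (3), we obtain
$$\int k_x\,dF\to1,\qquad \mathbb P(B_2,\,N_2=0)=o(w(x)).\tag{5}$$

**Lemma 1.** *Let $F\in\mathcal S_\Delta$ and $w=F_\Delta$.*

(a) *$(F^n)_\Delta\sim nw$ for every $n\ge1$.*

(b) *There are $K$ and $x_0$ such that $(F^n)_\Delta(x)\le K2^nn!\,w(x)$ for all $n\ge1$ and $x\ge x_0$.*

*Proof.* Let $n\ge3$ and $x\ge2c$. Then $N_n\ge1$ on $B_n$, since otherwise the sum would exceed $3x/2\ge x+c$. Hence
$$\mathbb P(B_n)\le\mathbb E[N_n;B_n]-(n-2)\,\mathbb P(B_n,\,N_n=n-1).\tag{6}$$

(a) The cases $n=1,2$ hold by assumption. In (4) we have $x-y\ge x/2$, so the induction hypothesis and (5) give $\mathbb E[N_n;B_n]\sim n(n-1)w$. By (6) and (3),
$$\limsup\mathbb P(B_n)/w\le n(n-1)-(n-2)n=n.$$
The lower bound is (3).

(b) Choose $x_0\ge2c$ so that, for $x\ge x_0$, we have (2), $w(x)>0$, $\int k_x\,dF\le2$ and $(F^2)_\Delta(x)\le3w(x)$. Put $K=\sup_{[x_0,2x_0]}1/w$, so $1\le K<\infty$. The bound is clear if $n\le2$ or $x\le2x_0$. Otherwise (6), (4) and induction give
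$$\mathbb P(B_n)\le n\cdot K2^{n-1}(n-1)!\cdot2w(x).\qquad\square$$

### (ii) implies (i) and (iii)

For every real $t$, let $\mu_t=e^{-t}\sum_{n\ge0}t^nG^n/n!$. This is a finite signed measure with $\mu_t(\mathbb R)=1$. We have $\mu_s\mu_t=\mu_{s+t}$, $\mu_0=\delta_0$ and $\mu_\lambda=\mu$.

Let $G\in\mathcal S_\Delta$. For $0<t<1/2$, Lemma 1 and dominated convergence give
$$(\mu_t)_\Delta\sim t\,G_\Delta.\tag{7}$$
Since $\mu_t^2=\mu_{2t}$, it follows that $\mu_t\in\mathcal S_\Delta$ for $0<t<1/4$. For such $t$, Lemma 1(a) with $F=\mu_t$ gives $(\mu_{nt})_\Delta\sim nt\,G_\Delta$ for all $n\ge1$. Thus (7) holds for every $t>0$. Taking $t=\lambda$ and $t=2\lambda$ proves (iii) and (i).

### (iii) implies (ii)

By assumption, $\sum_np_n(G^n)_\Delta/G_\Delta\to\lambda=\sum_nnp_n$. Fatou's lemma and (3) give
$$p_2\limsup\frac{(G^2)_\Delta}{G_\Delta}\le\lambda-\sum_{n\ne2}np_n=2p_2.$$
Together with (3) for $n=2$, this proves (ii).

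### (i) implies (iii)

Given $F\in\mathcal S_\Delta$ and $w=F_\Delta$, define $Q(a)=a_\Delta/w$ where $w>0$, and $Q(a)=0$ elsewhere. If $0\le a\le CF$ as measures, then $0\le Q(a)\le C$ and $a_\Delta=w\,Q(a)$ on all of $\mathbb R$.

**Lemma 2 (product rule).** *If $0\le a,b\le CF$ as measures, then*
$$Q(ab)=Q(b)*a+Q(a)*b+o(1).$$

*Proof.* We have $k_x\to1$ pointwise, so (5) and Scheffé's lemma give $\int|k_x-1|\,dF\to0$.

The number $(ab)_\Delta(x)$ is the $a\otimes b$-measure of the strip $\{(y,z):x<y+z\le x+c\}$. Split the strip into three disjoint parts: $y\le x/2$; $z\le x/2$; and $y,z>x/2$. The first part has measure
$$w(x)\int Q(b)(x-y)\,k_x(y)\,a(dy).$$
This differs from $w(x)(Q(b)*a)(x)$ by at most $C^2w(x)\int|k_x-1|\,dF=o(w(x))$. The second part is symmetric. The third has measure at most $C^2\,\mathbb P(B_2,N_2=0)=o(w(x))$. $\square$

**Lemma 3 (inversion).** *Let $f_1,f_2,\dots$ be bounded nonnegative Borel functions such that*
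$$f_{n+1}=f_n*G+f_1*G^n+o(1)\quad\text{for each }n\ge1,$$
$$\sum_{n\ge1}p_nf_n\to1,\qquad\limsup\sum_{n\ge1}2^np_nf_n<\infty.$$
*Then $\lambda f_1\to1$.*

*Proof.* By induction and (1), $f_n-nf_1*G^{n-1}\to0$ for each $n$. Multiply by $p_n$ and sum over $n$. Beyond a threshold independent of $n$, the $n$th term is at most $C2^{-n}+np_n\sup f_1$ in absolute value, for some constant $C$. So dominated convergence applies. Since $\sum_nnp_nG^{n-1}=\lambda\mu$, we get
$$\lambda f_1*\mu\to1.$$
Convolve with $\mu_{-\lambda}$, the inverse of $\mu$. By (1), $\lambda f_1=(\lambda f_1*\mu)*\mu_{-\lambda}\to1$. $\square$

Assume (i). Take $F=\mu$ and $f_n=Q(G^n)$. Since $p_nG^n\le\mu$, each $f_n$ is bounded, and Lemma 2 gives the recursion in Lemma 3. For large $x$,
$$\sum_{n\ge1}p_nf_n=Q(\mu)=1,\qquad\sum_{n\ge1}2^np_nf_n=e^\lambda Q(\mu^2)\to2e^\lambda.$$
Lemma 3 gives $\lambda G_\Delta\sim\mu_\Delta$, and hence also $G\in\mathcal L_\Delta$. This is (iii), and Theorem 1 is proved. $\blacksquare$

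## 3. Infinitely divisible laws

In this section $\mu$ is infinitely divisible on $\mathbb R$, with Lévy measure $\nu$ satisfying $\nu((1,\infty))>0$. Let $\nu_{(1)}$ be the normalized restriction of $\nu$ to $(1,\infty)$. Let $\sigma_r$ be the compound Poisson law with Lévy measure $\nu|_{(r,\infty)}$.

**Theorem 2.** *Consider the statements*

(A) $\mu\in\mathcal S_\Delta\cap\mathcal D_\Delta$;

(B) $\nu_{(1)}\in\mathcal S_\Delta\cap\mathcal D_\Delta$;

(C) $\nu_{(1)}\in\mathcal L_\Delta\cap\mathcal D_\Delta$ *and* $\mu_\Delta\sim\nu_\Delta$.

*Then* (B)⇔(C)⇒(A). *Moreover,* (A)⇒(C) *under any one of the following hypotheses:*

- (H1) $\nu_{(1)}\in\mathcal L_\Delta$;
- (H2) *for some $r>1$, $(\sigma_r)_\Delta$ is asymptotic to a positive non-increasing function;*
- (H3) *$\nu$ has a non-increasing density on $(0,\infty)$;*
- (H4) (A) *holds for every $c>0$.*

*Under* (H2), *the condition $\mathcal D_\Delta$ may be dropped from* (B). *Under* (H3), *it may be dropped from* (B) *and* (C).

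The four cases give Theorems 4.6, 4.8, 4.9 and 4.10 of [7], respectively. The proofs there rely on the characterization theorems of [10, 11]. We use only the following general facts.

- An infinitely divisible law has a nowhere vanishing characteristic function [8, Lemma 7.5].
- If an infinitely divisible law $\rho$ has Lévy measure vanishing on some $(r,\infty)$, then $\int e^y\rho(dy)<\infty$ [8, Theorem 25.17].
- Wiener's Tauberian theorem [12], needed only for (H4): let $g$ be bounded and measurable, and let $\kappa\in L^1(\mathbb R)$ have integral $1$ and nowhere vanishing Fourier transform. If $g*\kappa\to1$, then $g*h\to\int h$ for every $h\in L^1(\mathbb R)$.

### Three elementary lemmas

**Lemma 4.** *Let $F\in\mathcal L_\Delta\cap\mathcal D_\Delta$, and put $W(x)=F_\Delta(\max(x,x_0))$ with $x_0$ large. Let $\tau$ be a distribution with $\int e^y\tau(dy)<\infty$. Then $\tau_\Delta=o(W)$. If $m$ is a finite positive measure with $m_\Delta=O(F_\Delta)$, then $g=m_\Delta/W$ is bounded on $\mathbb R$ and*
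$$(\tau m)_\Delta/W=g*\tau+o(1).$$

*Proof.* Take $x_0$ so large that (2), the $\mathcal D_\Delta$ inequality and $0<F_\Delta(x)\le e^{c/2}F_\Delta(x+c)$ hold for $x\ge x_0$. Iterating the last inequality and using the other two gives
$$W(x-y)\le C(1+e^{y/2})\,W(x)\qquad(x\ge x_0,\ y\in\mathbb R).$$
Taking $y=x-x_0$ gives $W(x)\ge C'e^{-x/2}$ for $x\ge x_0$, with $C'>0$. So $g$ is bounded, and $\tau_\Delta(x)=O(e^{-x})=o(W(x))$. Finally, by dominated convergence,
$$\frac{(\tau m)_\Delta(x)}{W(x)}-(g*\tau)(x)=\int g(x-y)\Big(\frac{W(x-y)}{W(x)}-1\Big)\tau(dy)\to0.\qquad\square$$

**Lemma 5.** *Let $F\in\mathcal L_\Delta$, let $w=F_\Delta$, and let $\tau$ be any distribution.*

(a) *There is $C_\tau$ such that $\limsup m_\Delta/w\le C_\tau\limsup(\tau m)_\Delta/w$ for every finite positive measure $m$.*

(b) *If $F$ lives on $[0,\infty)$ and $\limsup(\tau F^2)_\Delta/w\le2$, then $F\in\mathcal S_\Delta$.*

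(c) *If $F\in\mathcal S_\Delta$ lives on $[0,\infty)$, then its normalized restriction to any $(r,\infty)$ is in $\mathcal S_\Delta$.*

*Proof.* For (a), choose $s$ with $\tau_\Delta(s)>0$ and use
$$\tau_\Delta(s)\,m_\Delta(x)\le(\tau m)_\Delta(x+s)+(\tau m)_\Delta(x+s+c).$$

For (b) and (c), let $a=F|_{(r,\infty)}$ have mass $\varepsilon$. Then $F^2-a^2=(F-a)(F+a)$. The positive measure $F-a$ has bounded support and mass $1-\varepsilon$, and $(F+a)_\Delta=2w$ eventually. By (2) and dominated convergence,
$$(F^2-a^2)_\Delta/w\to2(1-\varepsilon).\tag{8}$$
If $F\in\mathcal S_\Delta$, this gives $(a^2)_\Delta\sim2\varepsilon w$, which proves (c).

In case (b), (8) and Fatou's lemma give $\liminf(\tau(F^2-a^2))_\Delta/w\ge2(1-\varepsilon)$. Hence $\limsup(\tau a^2)_\Delta/w\le2\varepsilon$. By (a) and (8), $\limsup(F^2)_\Delta/w\le2+2C_\tau\varepsilon$. Let $r\to\infty$ and use (3). $\square$

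**Lemma 6.** *Let $0\le g\le M$ be Borel, and suppose $\limsup(g(x+t)-g(x))\le0$ for every $t>0$. If $g*\tau\to1$ for some distribution $\tau$, then $g\to1$.*

*Proof.* Apply the reverse Fatou lemma to $\int(g(x+s-y)-g(x))\,\tau(dy)$ and to $\int(g(x)-g(x-s-y))\,\tau(dy)$. This gives
$$1-\liminf g\le M\tau((s,\infty)),\qquad\limsup g-1\le M\tau((-\infty,-s)).$$
Let $s\to\infty$. $\square$

### Proof of Theorem 2

Take $r=1$ unless stated otherwise. Write $\nu|_{(r,\infty)}=\lambda G$ with $G$ a distribution, and $\sigma=\sigma_r=\sum_np_nG^n$. Then $\mu=\rho\sigma$, where $\rho$ is infinitely divisible with Lévy measure $\nu|_{(-\infty,r]}$. Thus Lemma 4 applies with $\tau=\rho$ and with $\tau=\rho^2$.

**(B) implies (A) and (C).** Theorem 1 gives $\sigma_\Delta\sim\nu_\Delta$ and $(\sigma^2)_\Delta\sim2\nu_\Delta$. Lemma 4 with $F=G$, together with (1), gives $\mu_\Delta\sim\nu_\Delta$ and $(\mu^2)_\Delta\sim2\nu_\Delta$.

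**(C) implies (B).** We have $\mu=\sum_np_n\rho G^n$. By (3) and Fatou's lemma, $\liminf(\rho G^n)_\Delta/G_\Delta\ge n$. As in (iii)⇒(ii), it follows that $\limsup(\rho G^2)_\Delta/G_\Delta\le2$. Apply Lemma 5(b).

In the next three steps we assume (A) and define $W$ and $Q$ using $F=\mu$. To obtain (C), it suffices to prove $\nu_\Delta\sim\mu_\Delta$.

**Case (H2).** Use the $r$ given by (H2), and let $g=\sigma_\Delta/W$. By Lemmas 5(a) and 4, $g$ is bounded and $g*\rho\to1$. By (H2), $\limsup g(x+t)/g(x)\le1$ for $t>0$. Lemma 6 therefore gives $\sigma_\Delta\sim\mu_\Delta$. So $\sigma\in\mathcal L_\Delta$ and $(\rho^2\sigma^2)_\Delta\sim2\sigma_\Delta$. Lemma 5(b) gives $\sigma\in\mathcal S_\Delta$, and Theorem 1 gives $\nu_\Delta\sim\sigma_\Delta\sim\mu_\Delta$.

**Cases (H1) and (H3).** We first show, from (A) alone, that
$$g:=\lambda G_\Delta/W\ \text{ is bounded and }\ g*\rho^2\to1.\tag{9}$$
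For $n\ge0$, put $f_n=(\rho^2G^n)_\Delta/W$ and $u_n=Q(\rho G^n)$. By Lemma 4, $f_0\to0$, $u_0\to0$, and
$$\sum_{n\ge0}p_nf_n=(\rho\mu)_\Delta/W\to1,\qquad\sum_{n\ge0}2^np_nf_n=e^\lambda(\mu^2)_\Delta/W\ \text{ is bounded on }\mathbb R.$$
Since $p_n\rho G^n\le\mu$, each $u_n$ is bounded, and Lemma 2 gives
$$f_{j+k}=(u_j*\rho)*G^k+(u_k*\rho)*G^j+o(1)\qquad(j,k\ge0).$$
Taking $k=0$ shows that $u_j*\rho=f_j+o(1)$. Substituting this back, with $k=1$, gives the recursion of Lemma 3. Hence $\lambda f_1\to1$, and (9) follows from Lemmas 5(a) and 4.

Under (H1) or (H3), $\limsup(g(x+t)-g(x))\le0$ for $t>0$. Lemma 6 gives $g\to1$, that is, $\nu_\Delta\sim\mu_\Delta$.

**Case (H4).** Fix $0<\delta<c$ and use (9) for intervals of length $\delta$, writing $g_\delta$ and $W_\delta$. Apply Wiener's theorem with $\kappa$ the density of the convolution of $\rho^2$ and the standard normal law. It gives $\int_Ig_\delta(x+u)\,du\to|I|$ for every bounded interval $I$. By (2), $W_\delta(x+u)/W_\delta(x)\to1$ boundedly on $I$. So for both $m=\nu$ and $m=\mu$,
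$$J_m(I):=\int_Im((x+u,x+u+\delta])\,du=(|I|+o(1))\,W_\delta(x).$$
Fubini's theorem gives
$$J_m([0,c-\delta])\le\delta\,m_\Delta(x)\le J_m([-\delta,c]).$$
Thus all limit points of $\nu_\Delta/\mu_\Delta$ lie between $\frac{c-\delta}{c+\delta}$ and $\frac{c+\delta}{c-\delta}$. Let $\delta\to0$.

**Dropping $\mathcal D_\Delta$.** Under (H3), $\nu_\Delta$ is non-increasing on $(0,\infty)$, so $\nu_{(1)}\in\mathcal D_\Delta$. Under (H2), suppose $\nu_{(1)}\in\mathcal S_\Delta$. Lemma 5(c) and Theorem 1 give $\nu_\Delta\sim(\sigma_r)_\Delta$, so again $\nu_{(1)}\in\mathcal D_\Delta$. $\blacksquare$
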